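\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm\theenumi.}}

\begin{document}

\title[Wavelets for arbitrary automorphisms]
{Wavelets for arbitrary automorphisms of groups with a compact open subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
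\keywords{wavelet set, locally compact abelian group, $p$-adic field,
scale function}
\subjclass[2020]{Primary: 42C40; Secondary: 03E15, 22D45, 43A70}

\begin{abstract}
Let $G$ be a locally compact abelian group with a compact open subgroup $H$.
J.~J.~Benedetto and R.~L.~Benedetto defined translation operators on $L^2(G)$
from a set $\calD$ of coset representatives for $\Gh/H^{\perp}$, and they
constructed wavelet sets for every expansive automorphism $A$.
We give a necessary and sufficient condition for the existence of wavelet sets,
valid for all $A$, all $\calD$, and any number of generators. We also classify
the automorphisms by means of Willis's scale function. Wavelet bases exist for
every $\calD$ if and only if $A$ strictly enlarges or strictly shrinks some
compact open subgroup, and they exist for some $\calD$ if and only if $A$ maps no
compact open subgroup onto itself. Between these two extremes, the choices of
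$\calD$ that admit a wavelet basis never form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $G$ be a locally compact abelian group (LCAG) with a compact open subgroup
$H$. Such a group, for instance $\Qp$, need not contain a lattice.
Benedetto and Benedetto \cite{BB04} (2004) replaced lattice translations by a
group of unitary operators, indexed by $G/H$ and determined by a set $\calD$ of
coset representatives for $\Gh/H^{\perp}$. Their main theorem
\cite[Theorem~4.2]{BB04} produces wavelet sets, for any $\calD$ and any number of
generators, when the dilation $A\in\Aut G$ is \emph{expansive}, that is, when
\begin{equation}\label{eq:expansive}
H\subsetneq AH\qquad\text{and}\qquad \bigcap_{n\le 0}A^nH=\{0\}.
\end{equation}
Their theory includes the Haar wavelets of Lang \cite{Lan96} (1996) and Kozyrev
\cite{Koz02} (2002). For further examples see \cite{Ben04} (2004), and for wavelet
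sets on Vilenkin groups see \cite{MSS20} (2020) and \cite{LZ24} (2024). We know of
no existence theory in this setting that goes beyond \eqref{eq:expansive}.

More is known on $\R^d$. Wavelet sets for expansive matrices were found in
\cite{DLS97} (1997), and other matrices were studied in \cite{Spe03} (2003),
\cite{IW06} (2006), and \cite{BL17} (2017). Bownik and Speegle \cite{BS26} (2026)
proved that a matrix $B$ with $|\det B|>1$ and a lattice $\Gamma$ admit a wavelet
set if and only if $\sum_{j\ge1}1/\#(\Gamma\cap B^{-j}{\mathbf B})=\infty$, where
${\mathbf B}$ is the unit ball. Van Velthoven and Voigtlaender \cite{VV26} (2026)
then constructed wavelet bases of $L^2(\R^2)$ for diagonal matrices that have no
wavelet set. These results use the group structure of $\Gamma$, whereas $\calD$
is an arbitrary set of representatives.

\subsection{Results}

We assume throughout that $\Gh$ is $\sigma$-compact. This loses nothing, because
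the Fourier transforms of the members of a finitely generated wavelet system are
carried by countably many cosets of $H^{\perp}$. We do not assume that $G$ is
totally disconnected or second countable.

Let $\eta:\Gh\to H^{\perp}$ be reduction modulo $\calD$, and let $\nu$ be Haar
measure. Theorem~\ref{thm:sets} states that wavelet sets exist, for one number
of generators or equivalently for all, if and only if $|A|\neq1$ and
\[
\sum_{j\in\Z}|A|^j\,\nu\bigl(\eta((A^*)^{-j}S)\bigr)=\infty
\quad\text{for every compact $S\subseteq\Gh$ with $\nu(S)>0$.}
\]
When this holds, the algorithm in Subsection~\ref{ssec:alg} constructs them.

Theorem~\ref{thm:main} describes the dependence on $A$, both for wavelet sets and
for arbitrary wavelet bases. The relevant invariant is the \emph{scale} of Willis
\cite{Wil94,Wil01},
\[
s(A)=\min\{[AH':H'\cap AH'] : H'\subseteq G \text{ a compact open subgroup}\}.
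\]
Put $s_+=s(A)$ and $s_-=s(A^{-1})$. The choices of $\calD$ form a compact space
with a natural probability measure, and the following table lists the choices
for which existence holds.
\begin{center}
\small
\begin{tabular}{l|l|l}
 & wavelet sets & wavelet bases\\ \hline
$s_+=s_-=1$ & none & none\\
exactly one of $s_\pm$ is $1$ & all & all\\
$s_\pm>1$, $s_+\neq s_-$ & a dense $G_\delta$ of measure one & a non-Borel set\\
$s_+=s_->1$ & none & a non-Borel null set
\end{tabular}
\end{center}
The second row occurs exactly when $H'\subsetneq AH'$ or $AH'\subsetneq H'$ for
some compact open subgroup $H'$. Thus the second condition in
\eqref{eq:expansive} can be dropped, the subgroup in the first condition need not
be $H$, and $A$ may be replaced by $A^{-1}$. No further weakening gives existence
for every $\calD$, even if arbitrary generators in $L^2(G)$ are allowed. The last
two rows show that, in contrast with wavelet sets, general wavelet bases have no
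existence criterion that is a Borel condition on $\calD$. The reason is
Theorem~\ref{thm:tree}, which encodes a tree into $\calD$ so that a wavelet basis
exists precisely when the tree has an infinite branch.

Several ingredients are adapted from earlier work. Lemmas~\ref{lem:scale}
and~\ref{lem:tidy} are abelian versions of facts from Willis's theory, proved here
for completeness. The replacement step in the first stage of our algorithm, and
the use of translates in Lemma~\ref{lem:obstruct}, come from \cite{BS26}.
Euclidean wavelet sets for almost every lattice were obtained in \cite{BL17}.
Lemma~\ref{lem:decouple} follows the idea of \cite{CS00} and \cite{Bow02}.
Decompositions along decreasing lattices, which underlie
Proposition~\ref{prop:nested}, appear in \cite{BR04} and \cite{FL19}, and were
first used for wavelets in \cite{VV26}.

\subsection{Prerequisites and notation}\label{ssec:not}

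We write $K=H^{\perp}$, $B=A^*$, and $q=|A|$. We normalize $\nu(K)=1$ and recall
that $\nu(BE)=q\nu(E)$. The countably many cosets of $K$ are denoted by
$C_1,C_2,\ldots$. The space of all choices of $\calD$ is
${\mathfrak D}=\prod_iC_i$, with the product topology and the product measure.
Given $\calD$, let $\theta(\gamma)$ be the element of $\calD$ in $\gamma+K$, and
let $\eta(\gamma)=\gamma-\theta(\gamma)$. On each coset, $\eta$ is a translation
onto $K$.

The operators of \cite{BB04} are given by
\[
\widehat{\tau_{[x]}f}(\gamma)=\overline{(x,\eta(\gamma))}\,\hat f(\gamma)
\quad([x]\in G/H),\qquad \delta_Af=q^{1/2}f\circ A .
\]
On $L^2(\Gh)$ the dilation becomes $UF=q^{-1/2}F\circ B^{-1}$. We call
$\Psi=\{\psi_1,\ldots,\psi_N\}$ a \emph{set of wavelet generators} if the family
$\delta_A^j\tau_{[x]}\psi_l$, where $j\in\Z$, $[x]\in G/H$, and $1\le l\le N$, is an
orthonormal basis of $L^2(G)$. If also $\hat\psi_l=\one_{\Omega_l}$ for each $l$,
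then $\{\Omega_1,\ldots,\Omega_N\}$ is a \emph{wavelet collection of sets}.
Replacing $A$ by $A^{-1}$ changes neither notion.

All subsets of $\Gh$ are taken to be Borel. Put $\orb E=\bigcup_{j\in\Z}B^jE$. We
say that $E$ is \emph{wandering} if the sets $B^jE$ are pairwise disjoint, and
that $E$ is a \emph{dilation tile} if in addition $\orb E$ has null complement. By
\cite[Theorem~3.5]{BB04}, $\{\Omega_1,\ldots,\Omega_N\}$ is a wavelet collection of
sets if and only if, up to null sets, the $\Omega_l$ partition a dilation tile and
$\eta$ maps each $\Omega_l$ bijectively onto $K$.

Given a set $\Psi$ of wavelet generators, let $\Phi=\sum_l|\hat\psi_l|^2$, let $W$
be the closed span of the functions $\widehat{\tau_{[x]}\psi_l}$, and let $P_j$ be
the orthogonal projection onto $U^jW$. The $P_j$ are mutually orthogonal with sum
$I$. Since $G/H$ is the dual of $K$, Fourier series on $K$ give
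\begin{equation}\label{eq:period}
\sum_{\sigma\in\calD}\Phi(\omega+\sigma)=N\quad\text{for a.e. }\omega\in K,
\end{equation}
and, for sets $E,E'$ contained in one coset of $B^jK$,
\begin{equation}\label{eq:diag}
\langle P_j\one_E,\one_{E'}\rangle=\int_{E\cap E'}\Phi(B^{-j}\gamma)\,d\gamma .
\end{equation}
We say that $\Psi$ satisfies \emph{Calder\'on's formula} if
$\sum_{j\in\Z}\Phi(B^{-j}\gamma)=1$ a.e.

Finally, suppose that $\pi$ is a continuous map from $\Gh$ to a Hausdorff space,
injective on each coset of some compact open subgroup. Then $\pi$ is a
homeomorphism on each of countably many compact sets covering $\Gh$. Hence $\pi$
maps Borel sets to Borel sets, and a Borel function on a set $E$ that is constant
on the fibers of $\pi|_E$ is a Borel function of $\pi$. We use this without
further comment.

\section{The scale of an automorphism}

\subsection{Indices of subgroups}

Passing to annihilators gives
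\[
s_+=\min_V\,[V:V\cap B^{-1}V],\qquad s_-=\min_V\,[V:V\cap BV],
\]
where $V$ ranges over the compact open subgroups of $\Gh$. The first index is
always $q$ times the second, so $s_+=qs_-$. We shall often use the identity
$\nu(V+V')\,\nu(V\cap V')=\nu(V)\,\nu(V')$ for compact open subgroups.

\begin{lemma}\label{lem:scale}
For every compact open subgroup $V\subseteq\Gh$ and every $n\ge1$,
\[
[V:V\cap B^{-n}V]\ge s_+^n\qquad\text{and}\qquad[V:V\cap B^nV]\ge s_-^n .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\beta(V)=[V:V\cap B^nV]$. The identity above,
and the inclusion of $(V\cap B^nV)+(V'\cap B^nV')$ in $(V+V')\cap B^n(V+V')$, give
$\beta(V\cap V')\beta(V+V')\le\beta(V)\beta(V')$. So the minimizers of $\beta$ are
closed under finite intersections, as well as under $B$. Let $V$ be a minimizer
and put $V_m=\bigcap_{i=0}^{m-1}B^iV$. Then $V_n$ is a minimizer, and
\[
\beta(V_n)=[V_n:V_{2n}]=\prod_{m=n}^{2n-1}[V_m:V_m\cap BV_m]\ge s_-^n. \qedhere
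\]
\end{proof}

For $m\in\Z$, define the open subgroups
\[
L_m^-=\sum_{i\ge m}B^{-i}K,\qquad L_m^+=\sum_{i\ge m}B^{i}K .
\]
They decrease with $m$, and $BL^-_m=L^-_{m-1}$ and $BL^+_m=L^+_{m+1}$.

\begin{lemma}\label{lem:tidy}
There are an open subgroup $K'\subseteq K$ and a constant $\kappa$ such that the
following hold for all $m\ge0$.
\begin{enumerate}
\item $B^mK'\subseteq K+\bigcap_{i\ge m}B^iK$.
\item $[K\cap L_m^{\pm}:K\cap B^{\pm m}K]\le\kappa$. In particular,
$\nu(K\cap L_m^-)\le\kappa s_+^{-m}$ and $\nu(K\cap L_m^+)\le\kappa s_-^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a.} Let $K_{u,v}=\bigcap_{i=u}^vB^iK$. The group $K_{0,n+1}/K_{0,n+2}$ embeds
in $K_{1,n+1}/K_{1,n+2}\cong K_{0,n}/K_{0,n+1}$. Hence $[K_{0,n}:K_{0,n+1}]$ has a
constant value $\beta$ for all $n$ at least some $r$, and
$\nu(K_{u,v})=c\,q^u\beta^{u-v}$ for $v-u\ge r$, with $c$ constant. If $v\ge m+r$,
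the subgroups $K_{0,m+r}$ and $K_{m,v}$ of $K_{m,m+r}$ intersect in $K_{0,v}$. Their
sum therefore has measure $c\,q^m\beta^{-r}=\nu(K_{m,m+r})$, and so it equals
$K_{m,m+r}$. With $K'=K_{0,r}$ we obtain $B^mK'\subseteq K+K_{m,v}$. Let
$v\to\infty$ and use compactness.

\emph{b.} Apply the same argument to $G$, $H$, and $A^{\mp1}$, and take
annihilators. This gives compact open subgroups $K^{\pm}\supseteq K$ with
$K\cap L^{\pm}_m\subseteq B^{\pm m}K^{\pm}$. The index in question is thus at most
$[K^{\pm}:K]$. The bounds on the measures follow from Lemma~\ref{lem:scale}.
\end{proof}

\subsection{Dilation tiles}

\begin{lemma}\label{lem:tiles}
Suppose that $s_+>1$.
\begin{enumerate}
\item There is a dilation tile. If $q>1$, there is one of finite measure.
\item If also $s_->1$, there are infinitely many cosets $c_1,c_2,\ldots$ of $K$
whose union is wandering. Moreover, there is a coset $S_0$ of $K$ such that the
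sets $B^{-j}S_0+K$, $j\ge0$, are pairwise disjoint subsets of $L_0^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a.} By Lemma~\ref{lem:scale}, $\nu(C_i\cap B^{-j}C_i)\le s_+^{-j}$ for
$j\ge1$. So the forward orbit of almost every point of $C_i$ has a last visit to
$C_i$. Let $F_i$ be the set of $\gamma\in C_i\setminus\orb(C_1\cup\cdots\cup C_{i-1})$
such that $B^j\gamma\notin C_i$ for all $j\ge1$. Then $\bigcup_iB^{-i}F_i$ is a
dilation tile of measure at most $\sum_iq^{-i}$.

\emph{b.} If $L^-_{-1}=L^-_0$, then all the groups $L^-_m$ coincide and contain
$K$, contrary to Lemma~\ref{lem:tidy}b. So there is $y\in BK\setminus L_0^-$.
Likewise there is $y'\in B^{-1}K\setminus L_0^+$. For $n\ge1$ put
$c_n=y+B^{1-n}y'+K$. Then
\[
B^jc_n\subseteq\bigl(L^-_{-j-1}\setminus L^-_{-j}\bigr)\cap
\bigl(L^+_{j-n}\setminus L^+_{j-n+1}\bigr),
\]
as one checks for $j=0$ and then transports by $B^j$. The sets on the right are
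disjoint for distinct pairs $(j,n)$. For the last assertion take $S_0=y'+K$.
If $j\ge0$, then $B^{-j}S_0+K$ lies both in $L^-_0$ and in
$L^+_{-j-1}\setminus L^+_{-j}$.
\end{proof}

\section{The existence of wavelet sets}

\subsection{An obstruction}

For $S\subseteq\Gh$, put
\[
\Sigma(S)=\sum_{j\in\Z}q^j\,\nu\bigl(\eta(B^{-j}S)\bigr).
\]
This is unchanged when $A$ is replaced by $A^{-1}$. If $q>1$, the terms with
$j\le0$ have a finite sum, since $\nu(K)=1$.

\begin{lemma}\label{lem:obstruct}
Let $q>1$, let $N\ge1$, and let $S\subseteq\Gh$ be compact with $\nu(S)>0$.
\begin{enumerate}
\item If $s_-=1$, then $\Sigma(S)=\infty$.
\item If $\Sigma(S)<\infty$, there is a compact set $L$ of positive measure with
the following property. Every Borel function $\Phi\ge0$ with
$\sum_{\sigma\in\calD}\Phi(\cdot+\sigma)\le N$ a.e.\ on $K$ satisfies
\[
\int_L\sum_{j\in\Z}\Phi(B^{-j}\gamma)\,d\gamma\le\tfrac12\nu(L).
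\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a.} Choose a compact open subgroup $V\subseteq BV$. We may shrink $S$ to lie
in one coset of $V$. For $j\ge0$ the set $B^{-j}S$ again lies in a coset of $V$, so
it meets at most $M=[V+K:K]$ cosets of $K$. Hence
$q^j\nu(\eta(B^{-j}S))\ge\nu(S)/M$.

\emph{b.} By part a we have $s_->1$, and so $s_+>q$. We may shrink $S$ to lie in
one coset of $K$. Fix $m\ge1$. By Lemmas~\ref{lem:tidy}a and~\ref{lem:scale}, the
group $\bigcap_{i\ge m}B^iK$ contains points $v_1,\ldots,v_n$ in distinct cosets of
$K$, where
\[
n\ge\nu(K'+B^mK')\ge\nu(K')\,s_+^m .
\]
Let $L=\bigcup_l(S+v_l)$, so that $\nu(L)=n\nu(S)$. For $j\ge m$ we have
$B^{-j}v_l\in K$, and hence $\eta(B^{-j}(S+v_l))=\eta(B^{-j}S)+B^{-j}v_l$. Since
$\int_E\Phi\le N\nu(\eta(E))\le N$ for every set $E$,
\[
\frac1{\nu(L)}\sum_{j\in\Z}q^j\int_{B^{-j}L}\Phi\le\frac N{\nu(S)}
\biggl(\frac{q^m}{(q-1)\nu(K')s_+^m}
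+\sum_{j\ge m}q^j\nu\bigl(\eta(B^{-j}S)\bigr)\biggr).
\]
The right side does not depend on $\Phi$, and it tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{The algorithm}\label{ssec:alg}

Let $q>1$ and $N\ge1$. Fix a dilation tile $F$ of finite measure, and a sequence
$(j_n,\sigma_n)_{n\ge0}$ in which every pair from $\{1,2,\ldots\}\times\calD$ occurs
infinitely often.

The first stage seeks a dilation tile on which $\eta$ is injective. Start with
$\Omega^0=\emptyset$. Suppose that $\Omega^n\subseteq\bigcup_{j\ge1}B^{-j}F$ is
wandering and that $\eta$ is injective on it. Define $g_n$ on $K$ by
$g_n(\eta(\gamma))=q^j$ for $\gamma\in\Omega^n\cap B^{-j}F$, and by $g_n=0$ off
$\eta(\Omega^n)$. Put
\begin{align*}
E_n&=\{\gamma\in B^{-j_n}F\cap(\sigma_n+K):\gamma\notin\orb\Omega^n,\
g_n(\eta(\gamma))<q^{j_n}\},\\
\Omega^{n+1}&=\bigl(\Omega^n\setminus\eta^{-1}(\eta(E_n))\bigr)\cup E_n .
\end{align*}
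Then $\Omega^{n+1}$ has the same properties as $\Omega^n$. Let
$\Omega=\liminf\Omega^n$.

The second stage moves points along their orbits until each fiber of $\eta$
contains $N$ of them. Start with $\Theta^0=\Omega$, and put
\begin{align*}
E'_n&=\{\gamma\in B^{j_n}\Theta^n\cap(\sigma_n+K):
\#\bigl(\Theta^n\cap\eta^{-1}(\eta(\gamma))\bigr)<N\},\\
\Theta^{n+1}&=\bigl(\Theta^n\setminus B^{-j_n}E'_n\bigr)\cup E'_n .
\end{align*}
Let $\Theta=\liminf\Theta^n$. For $1\le l\le N$, let $\Omega_l$ consist of the
$l$-th point of $\Theta$ in each fiber of $\eta$, where a fiber is ordered by the
enumeration $C_1,C_2,\ldots$ of the cosets.

\subsection{The criterion}

\begin{theorem}\label{thm:sets}
Let $G$ be a LCAG with compact open subgroup $H$ and $\sigma$-compact dual, let
$\calD\in{\mathfrak D}$, and let $A\in\Aut G$. The following are equivalent.
\begin{enumerate}
\item For every $N\ge1$ there is a wavelet collection of $N$ sets.
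\item For some $N\ge1$ there is a wavelet collection of $N$ sets.
\item Some set of wavelet generators satisfies Calder\'on's formula.
\item $q\neq1$, and $\Sigma(S)=\infty$ for every compact $S$ with $\nu(S)>0$.
\end{enumerate}
If these hold and $q>1$, the algorithm produces a wavelet collection of sets
$\{\Omega_1,\ldots,\Omega_N\}$. If $s_+=s_-=1$, there is no set of wavelet
generators at all.
\end{theorem}

\begin{proof}
We may assume that $q\ge1$. Clearly a implies b, and b implies c.

\emph{i.} If $s_+=s_-=1$, then $BV=V$ for some compact open subgroup $V$, and
$U\one_V=\one_V$. For any set of wavelet generators, $\|P_j\one_V\|$ would be
independent of $j$. This is incompatible with
$0<\sum_j\|P_j\one_V\|^2=\nu(V)<\infty$.

\emph{ii.} Assume c. If $q=1$, then $s_+=s_->1$ by part i, and
Lemma~\ref{lem:tiles}b gives the contradiction
\[
N=\int_{\Gh}\Phi\ge\sum_n\int_{c_n}\sum_j\Phi(B^{-j}\gamma)\,d\gamma=\infty .
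\]
So $q>1$, and d follows from \eqref{eq:period} and Lemma~\ref{lem:obstruct}b.

\emph{iii.} Assume d. We show that $\Omega$ is a dilation tile. It is wandering,
and $\eta$ is injective on it, because these properties pass to the limit. We have
\[
\int_Kg_n=\nu(F\cap\orb\Omega^n)\le\nu(F).
\]
In passing to $g_{n+1}$, the function $g_n$ changes only on $\eta(E_n)$, where it
rises from at most $q^{j_n-1}$ to $q^{j_n}$. So $g_n$ increases to an integrable
function $g$, and $(1-q^{-1})\sum_n\nu(B^{j_n}E_n)\le\nu(F)$. Hence almost every
$\lambda\in F$ lies in only finitely many of the sets $B^{j_n}E_n$, which means
that its orbit meets only finitely many $E_n$.

Let $S$ be the set of such $\lambda$ that are not in $\orb\Omega$, and let
$\lambda\in S$. From some step on, no point of the orbit of $\lambda$ is added to
$\Omega^n$, and none stays forever. Thus $\lambda\notin\orb\Omega^n$ for all large
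$n$. Given $j\ge1$, take a large $n$ with
$(j_n,\sigma_n)=(j,\theta(B^{-j}\lambda))$. Since $B^{-j}\lambda\notin E_n$, we must
have $g_n(\eta(B^{-j}\lambda))\ge q^j$. Therefore $g\ge q^j$ on $\eta(B^{-j}S)$, and
\[
\sum_{j\ge1}q^j\nu\bigl(\eta(B^{-j}S)\bigr)
\le\sum_{j\ge1}q^j\nu(\{g\ge q^j\})\le\frac q{q-1}\int_Kg<\infty .
\]
By d and inner regularity, $S$ is null.

\emph{iv.} By induction, each $\Theta^n$ is a dilation tile with at most $N$ points
in each fiber of $\eta$, so $\nu(\Theta^n)\le N$. Also
$\Theta^n=\{B^{l_n(\lambda)}\lambda:\lambda\in\Omega\}$, where the functions $l_n$
increase with $n$ and $\int_\Omega q^{l_n}=\nu(\Theta^n)\le N$. Thus $l_n(\lambda)$
is eventually constant for a.e.\ $\lambda$, and $\Theta$ is a dilation tile with
$\nu(\Theta)\le N$.

Next, $\nu(\Theta^{n+1})-\nu(\Theta^n)\ge(1-q^{-1})\nu(E'_n)$, so
$\sum_n\nu(E_n')<\infty$. Hence a.e.\ $\omega\in K$ lies in only finitely many of
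the sets $\eta(E'_n\cup B^{-j_n}E'_n)$, and for such $\omega$ the set
$\Theta^n\cap\eta^{-1}(\omega)$ is eventually equal to
$\Theta\cap\eta^{-1}(\omega)$. Let $Z$ be the set of these $\omega$ for which the
latter set has fewer than $N$ points. A point of $\eta^{-1}(Z)\cap B^j\Theta$ with
$j\ge1$ would belong to infinitely many $E'_n$, which is impossible. So
$\eta^{-1}(Z)$ is contained, up to a null set, in $\bigcup_{j\le0}B^j\Theta$, which
has finite measure. Since $q\ne1$, the group $\Gh$ is not compact and $\calD$ is
infinite. It follows that $Z$ is null. Thus $\eta$ maps each $\Omega_l$ bijectively
onto $K$ up to null sets, and a holds.
\end{proof}

Let ${\mathfrak S}\subseteq{\mathfrak D}$ be the set of all $\calD$ that satisfy the
equivalent conditions of Theorem~\ref{thm:sets}.

\begin{proposition}\label{prop:generic}
If $q\neq1$, then ${\mathfrak S}$ is a dense $G_\delta$ set of measure one.
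\end{proposition}

\begin{proof}
Assume that $q>1$.

\emph{i.} For $\gamma\in C_i$, let $m_j(\gamma)$ be the number of
$\gamma'\in C_i\setminus\{\gamma\}$ with $\eta(B^{-j}\gamma')=\eta(B^{-j}\gamma)$.
Choose $\calD$ at random. In any coset other than $B^{-j}\gamma+K$, the point with
the same image under $\eta$ as $B^{-j}\gamma$ is uniformly distributed. So the
expectation of $m_j(\gamma)$ is at most $\nu(B^{-j}C_i)=q^{-j}$. Hence, for almost
every $\calD$ and a.e.\ $\gamma\in\Gh$, we have $m_j(\gamma)=0$ for all large $j$.
For such $\calD$ and any $S\subseteq C_i$,
\[
q^j\nu\bigl(\eta(B^{-j}S)\bigr)\ge\nu(S\cap\{m_j=0\})\longrightarrow\nu(S).
\]
Thus ${\mathfrak S}$ has measure one, and so it is dense.

\emph{ii.} Let ${\mathfrak O}_n$ be the set of $\calD$ for which some nonnegative
$\Phi\in C_c(\Gh)$ satisfies $\sum_{\sigma\in\calD}\Phi(\cdot+\sigma)<2$ on $K$ and
\[
\int_{C_1\cup\cdots\cup C_n}\min\Bigl(1,\sum_j\Phi(B^{-j}\gamma)\Bigr)\,d\gamma
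>n-\frac1n .
\]
This set is open. If $\calD$ has a wavelet set, then $\calD\in{\mathfrak O}_n$: take
the indicator function of a large compact part of the wavelet set, and convolve it
with a member of an approximate identity supported in $K$. Conversely, if
$\calD\in\bigcap_n{\mathfrak O}_n$, then Lemma~\ref{lem:obstruct}b with $N=2$ shows
that $\calD\in{\mathfrak S}$.
\end{proof}

\section{The existence of general wavelet bases}

\subsection{Two lemmas}

Write $\gamma\sim_j\gamma'$ if $\eta(B^{-j}\gamma)=\eta(B^{-j}\gamma')$. We identify
a bounded function with the operator of multiplication by it.

\begin{lemma}\label{lem:decouple}
Let $\Psi$ be a set of wavelet generators, and let $j\neq k$. Suppose that $f$ is a
bounded Borel function, and that $f(\gamma)=f(\gamma')$ whenever both
$\gamma\sim_j\gamma'$ and $\gamma\sim_k\gamma'$. Then $P_jfP_k=0$.
\end{lemma}

\begin{proof}
Let $h\in U^kW$ and $h'\in U^jW$, and define $\pi:\Gh\to K\times K$ by
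$\pi(\gamma)=(\eta(B^{-j}\gamma),\eta(B^{-k}\gamma))$. For every $i$ and every
character $\chi$ of $K$, the space $U^iW$ is invariant under
$\chi\circ\eta\circ B^{-i}$. Since $U^jW\perp U^kW$, the image of
$h\overline{h'}\,d\nu$ under $\pi$ is a Radon measure whose Fourier coefficients all
vanish. It is therefore zero. As $f$ is a Borel function of $\pi$, we get
$\langle fh,h'\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:Y}
Suppose that $s_+>1$.
\begin{enumerate}
\item There is a closed metrizable subgroup $Y\subseteq K$ such that
\begin{equation}\label{eq:Y}
Y+(K\cap L_m^-)=K\quad\text{for all }m\ge0 .
\end{equation}
\item Let $Y$ be any closed subgroup of $K$ satisfying \eqref{eq:Y}, and let $\xi$
be uniformly distributed on a coset in $\Gh$ of an open subgroup of $Y$. If
$d\neq0$ and $\epsilon\in\{0,1,-1\}$, then $\xi+\epsilon B^d\xi$ takes each value
with probability zero.
\end{enumerate}
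\end{lemma}

\begin{proof}
\emph{a.} The characters of $K$ that are trivial on some $K\cap L^-_m$ form a
countable group $\Xi$. Embed $\Xi$ in a countable divisible group, and extend the
embedding to a homomorphism on $\widehat K$. The kernel $M$ has countable index,
and $M\cap\Xi=\{0\}$. The annihilator $Y$ of $M$ in $K$ therefore has a countable
dual and satisfies \eqref{eq:Y}.

\emph{b.} The kernel of $1+\epsilon B^d$ in $Y$ is fixed pointwise by $B^{2d}$, so
it lies in every $L_m^-$. By \eqref{eq:Y} and Lemma~\ref{lem:tidy}b,
$[Y:Y\cap L^-_m]=[K:K\cap L^-_m]\to\infty$. Hence the kernel is null in $Y$.
\end{proof}

\subsection{Wavelets from nested fibers}

\begin{proposition}\label{prop:nested}
Let $s_+,s_->1$ and $\calD\in{\mathfrak D}$. Suppose that, up to a null set, $\Gh$ is
partitioned into countably many pieces $E$, each contained in a coset of $K$.
Suppose also that there are infinite sets $J_E$ of positive integers, and a closed
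metrizable subgroup $Y\subseteq K$, with the following properties.
\begin{enumerate}
\item If $\gamma,\gamma'\in E$, $j\in J_E$, and $\eta(B^j\gamma)=\eta(B^j\gamma')$,
then $\gamma-\gamma'\in Y$, and $\eta(B^{j'}\gamma)=\eta(B^{j'}\gamma')$ for all
$j'>j$ in $J_E$.
\item The sets $\eta(B^jE)$, taken over all pieces $E$ and all $j\in J_E$, are
pairwise disjoint.
\end{enumerate}
Then for every $N\ge1$ there is a set of $N$ wavelet generators.
\end{proposition}

\begin{proof}
For $\phi\in L^2(\Gh)$, let $\langle\phi\rangle$ be the closure of the set of
products $(h\circ\eta)\phi$, with $h$ bounded and Borel on $K$. Say that $\phi$
\emph{generates} a wandering set $E'$ \emph{over} $Z\subseteq K$ if
\[
\sum_{\sigma\in\calD}|\phi(\cdot+\sigma)|^2=\one_Z\ \text{ a.e.\ on }K
\qquad\text{and}\qquad
L^2(\orb E')=\bigoplus_{j\in\Z}U^j\langle\phi\rangle .
\]
If countably many $\phi_n$ generate sets with disjoint orbits over disjoint sets
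$Z_n$, then $\sum\phi_n$ generates the union over $\bigcup Z_n$, because
$\langle\sum\phi_n\rangle=\bigoplus\langle\phi_n\rangle$. If $Z=K$, the functions
$\overline{(x,\eta(\cdot))}\phi$, $[x]\in G/H$, form an orthonormal basis of
$\langle\phi\rangle$. A wandering set $E'$ inside one coset is generated by
$\one_{E'}$ over $\eta(E')$.

\emph{i.} Let $E'$ be a wandering subset of a piece $E$, and write
$J_E=\{j_1<j_2<\cdots\}$. Let ${\mathcal B}_n$ be the algebra of functions
$h\circ\eta\circ B^{j_n}$ on $E'$, with $h$ bounded and Borel. By hypothesis a,
${\mathcal B}_1\supseteq{\mathcal B}_2\supseteq\cdots$, and every ${\mathcal B}_n$
contains the restrictions of the characters of $\Gh$ that are trivial on $Y$. Choose
characters $\chi_1,\chi_2,\ldots$ of $\Gh$ whose restrictions to $Y$ exhaust the
countable group $\widehat Y$.

Inductively, let $f_n$ be the component of $\chi_n\one_{E'}$ orthogonal to
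$V_1\oplus\cdots\oplus V_{n-1}$, and let $V_n$ be the closure of
${\mathcal B}_nf_n$ in $L^2(E')$. The earlier spaces are invariant under the
self-adjoint algebra ${\mathcal B}_n$, so $V_n$ is orthogonal to them. The space
$\bigoplus_nV_n$ contains every $\chi_n\one_{E'}$, and it is invariant under the
characters trivial on $Y$. It thus contains $\chi\one_{E'}$ for every character
$\chi$, and so it equals $L^2(E')$.

Now $U^{j_n}V_n=\langle U^{j_n}f_n\rangle$. Dividing $U^{j_n}f_n$ by its $\ell^2$
norm on each fiber of $\eta$ where that norm is nonzero, we obtain $\phi_n$ with
$\langle\phi_n\rangle=U^{j_n}V_n$, such that $\sum_\sigma|\phi_n(\cdot+\sigma)|^2$ is
the indicator function of a subset of $\eta(B^{j_n}E)$. These subsets are disjoint,
and $E'$ is wandering. Hence $\sum_n\phi_n$ generates $E'$ over a subset of
$\bigcup_{j\in J_E}\eta(B^jE)$.

Let $Z^i$ be the union of the sets $\eta(B^jE)$ with $E\subseteq C_i$ and $j\in J_E$.
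The $Z^i$ are pairwise disjoint. Summing over the pieces, we see that every
wandering subset of $C_i$ is generated over some subset of $Z^i$.

\emph{ii.} By Lemma~\ref{lem:tiles}, there is a dilation tile $F$ containing
infinitely many cosets of $K$; indeed, any wandering set extends to a dilation
tile once one tile exists. Among these cosets choose distinct ones $c^1,\ldots,c^N$
and $C_{n(1)},C_{n(2)},\ldots$, with $n(i)>i$. Put
$\Gamma_0=c^1\cap\eta^{-1}(K\setminus\bigcup_iZ^i)$. For $i=1,2,\ldots$ in turn, let
\[
F_i=(F\cap C_i)\setminus(c^2\cup\cdots\cup c^N\cup\Gamma_0\cup\cdots\cup\Gamma_{i-1}),
\]
choose $\varphi_i$ generating $F_i$ over a set $Z_i'\subseteq Z^i$, and put
$\Gamma_i=C_{n(i)}\cap\eta^{-1}(Z^i\setminus Z'_i)$. Since $n(i)>i$, the sets $F_i$,
the sets $\Gamma_i$, and $c^2,\ldots,c^N$ partition $F$. The functions
\[
\hat\psi_1=\one_{\Gamma_0}+\sum_{i\ge1}(\varphi_i+\one_{\Gamma_i}),\qquad
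\hat\psi_l=\one_{c^l}\quad(2\le l\le N)
\]
generate $N$ sets partitioning $F$, each over all of $K$. So
$\{\psi_1,\ldots,\psi_N\}$ is a set of wavelet generators.
\end{proof}

\subsection{Coset representatives indexed by trees}

A \emph{tree} is a nonempty set $T\subseteq\N^{<\N}$ of finite sequences that is
closed under taking initial segments. It is \emph{well-founded} if it has no
infinite branch. The trees form a closed subset of $\{0,1\}^{\N^{<\N}}$, in which
the trees with an infinite branch form a non-Borel set \cite[Theorem~27.1]{Kec95}.

\begin{theorem}\label{thm:tree}
Suppose that $s_+,s_->1$. There is a continuous map $T\mapsto\calD_T$ from the space
of trees to ${\mathfrak D}\setminus{\mathfrak S}$ with the following properties.
\begin{enumerate}
\item If $T$ has an infinite branch, then $\calD_T$ admits a set of $N$ wavelet
generators for every $N\ge1$.
\item If $T$ is well-founded, then $\calD_T$ admits no set of wavelet generators.
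\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $q\ge1$. Fix $\kappa$, $S_0$, and a metrizable $Y$ as in
Lemmas~\ref{lem:tidy}, \ref{lem:tiles}, and~\ref{lem:Y}, and write $C_i=z_i+K$.

A \emph{node} is a pair $\alpha=(i,t)$ with $i\ge1$ and $t\in\N^{<\N}$; we call $i$
its \emph{type}. Write $(i,t)\preceq(i,t')$ if $t$ is an initial segment of $t'$.
The nodes $(i,\emptyset)$ are the \emph{roots}. Two nodes $\alpha,\beta$ of the same
type have a last common ancestor $\alpha\wedge\beta$. Enumerate the nodes so that
each comes after its parent.

\emph{i. Blocks.} We attach to the nodes a strictly increasing sequence of positive
integers $j_\alpha$. Suppose that $\alpha$ is the $n$-th node and has type $i$, and
let $j'$ be the integer attached to the preceding node, with $j'=0$ if $n=1$. Put
\[
\Lambda_\alpha=(B^{j_\alpha}C_i+K)\setminus
\Bigl(L_0^-\cup\bigcup_{\beta\text{ earlier}}\Lambda_\beta\Bigr),\qquad
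Z_\alpha=(K\cap L^+_{j'})\setminus L^+_{j_\alpha}.
\]
We choose $j_\alpha>j'$ so large that
\begin{equation}\label{eq:block}
\nu(C_i\setminus B^{-j_\alpha}\Lambda_\alpha)\le2^{-n},
\end{equation}
and so that $Z_\alpha$ contains at least $\kappa$ cosets of $K\cap B^{j_\alpha}K$.
The first requirement can be met because the set removed in the definition of
$\Lambda_\alpha$ lies in finitely many cosets of $L_0^-$, and the image of each
under $B^{-j}$ meets $C_i$ in measure at most $\nu(K\cap L^-_j)\to0$. The second can
be met because $\nu(K\cap L_j^+)\to0$. The \emph{blocks} $\Lambda_\alpha$ are
pairwise disjoint finite unions of cosets of $K$, and the $Z_\alpha$ are pairwise
disjoint subsets of $K$.

\emph{ii. Candidates.} Put $K_\alpha=K\cap L^-_{j_\alpha}$. Let $K_\alpha^*$ be
$K_\delta$ if $\alpha$ has parent $\delta$, and let it be $K$ if $\alpha$ is a root.
We introduce countably many independent random variables, each uniformly
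distributed on a coset of an open subgroup of $Y$.
\begin{itemize}
\item For each coset of $K_\alpha$ in $K^*_\alpha$, a \emph{digit at $\alpha$} is
chosen uniformly from the intersection of that coset with $Y$, which is nonempty by
\eqref{eq:Y}. Let ${\mathcal U}_\alpha\subseteq Y$ be the set of sums of one digit at
each node $\beta\preceq\alpha$. These sums represent each coset of $K_\alpha$ in $K$
exactly once.
\item By Lemma~\ref{lem:tidy}b, there are at most $\kappa$ cosets $e$ of
$K\cap B^{-j_\alpha}K$ in $K_\alpha$. Fix points $\zeta^0_{\alpha,e}\in\Gh$ such that
the sets $B^{j_\alpha}e-\zeta^0_{\alpha,e}$ are distinct cosets of
$K\cap B^{j_\alpha}K$ inside $Z_\alpha$. Choose $\zeta_{\alpha,e}$ uniformly from
$\zeta^0_{\alpha,e}+(Y\cap B^{j_\alpha}K)$.
\item For each coset $c$ of $K$, choose $\zeta_c$ uniformly from a fixed coset of $Y$
inside $c$, with one exception. If $c$ meets $B^{-j}S_0$ for some $j\ge0$, which is
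then unique, use instead a fixed coset of $Y\cap B^{-j}K$ inside $c\cap B^{-j}S_0$.
\end{itemize}
The \emph{default candidates} are the $\zeta_c$. The \emph{candidates of a node}
$\alpha$ of type $i$ are the points
\[
B^{j_\alpha}(z_i+u)+\zeta_{\alpha,e},\qquad u\in{\mathcal U}_\alpha,\quad
e\in K_\alpha/(K\cap B^{-j_\alpha}K).
\]
Each candidate involves exactly one variable $\zeta$, which we call its \emph{tag}.

Every $\gamma\in C_i$ can be written uniquely as $z_i+u+v$, with
$u\in{\mathcal U}_\alpha$ and $v\in K_\alpha$. If $e$ is the coset containing $v$,
then $B^{j_\alpha}\gamma$ differs from the corresponding candidate by
\begin{equation}\label{eq:rem}
B^{j_\alpha}v-\zeta_{\alpha,e}\in Z_\alpha ,
\end{equation}
and this is an injective function of $v$. The pairs $(u,e)$ index the cosets of
$K\cap B^{-j_\alpha}K$ in $K$. So the candidates of $\alpha$ represent each coset of
$K$ in $B^{j_\alpha}C_i+K$ exactly once.

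We claim that the following holds almost surely.
\begin{itemize}
\item[(G)] Suppose that $d\neq0$, that $\sigma_1\neq\sigma_2$ and
$\sigma_3\neq\sigma_4$ are candidates, and that
$\sigma_1-\sigma_2=B^d(\sigma_3-\sigma_4)$. Then $\sigma_1,\sigma_2$ are candidates
of one node $\alpha$ and have the same tag, and $\sigma_3,\sigma_4$ are candidates of
one node $\beta$ of the same type. Moreover, $j_\alpha=d+j_\beta$, and the digits of
$\sigma_1$ and $\sigma_2$ differ only at nodes $\preceq\alpha\wedge\beta$.
\end{itemize}
Regard the candidates as formal sums of the variables. There are countably many
equations, so it suffices to consider one that has positive probability. By
independence and Lemma~\ref{lem:Y}b, no variable can occur in
$\sigma_1-\sigma_2-B^d(\sigma_3-\sigma_4)$ with a coefficient
$\pm B^r(1+\epsilon B^{d'})$, where $d'\neq0$ and $\epsilon\in\{0,\pm1\}$. If
$\sigma_1$ and $\sigma_2$ had different tags, the tag of $\sigma_1$ would have
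coefficient $1+\epsilon B^d$. So their tags agree, and likewise for $\sigma_3$ and
$\sigma_4$. Being distinct, $\sigma_1,\sigma_2$ are then candidates of a node
$\alpha$, and $\sigma_3,\sigma_4$ are candidates of a node $\beta$. Some digit occurs
in exactly one of $\sigma_1,\sigma_2$, and any such digit has coefficient
$\pm B^{j_\alpha}+\epsilon B^{d+j_\beta}$. This forces $j_\alpha=d+j_\beta$ and
$\epsilon\neq0$. The digit therefore occurs in $\sigma_3$ or $\sigma_4$ as well, and
so it belongs to a common ancestor of $\alpha$ and $\beta$. This proves the claim.
Fix an outcome satisfying (G).

\emph{iii. The set $\calD_T$.} Given a tree $T$, call the node $(i,t)$
\emph{active} if $t\in T$. If a coset $c$ lies in the block of an active node,
represent it by the candidate of that node lying in $c$. Otherwise represent it by
$\zeta_c$. This defines $\calD_T$. Each representative depends on at most one
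coordinate of $T$, so $T\mapsto\calD_T$ is continuous.

No block meets $L_0^-$. So for $j\ge0$ the cosets meeting $B^{-j}S_0$ are
represented by points of $B^{-j}S_0$, and $\eta(B^{-j}S_0)\subseteq K\cap B^{-j}K$.
By Lemma~\ref{lem:scale},
\[
\sum_{j\ge0}q^j\nu\bigl(\eta(B^{-j}S_0)\bigr)\le\sum_{j\ge0}s_-^{-j}<\infty .
\]
Thus either $q=1$ or $\Sigma(S_0)<\infty$, and in both cases
$\calD_T\notin{\mathfrak S}$.

For a node $\alpha$ of type $i$, define $\rho_\alpha:\Gh\to\Gh$ as follows. If
$\gamma\in z_i+u+L^-_{j_\alpha}$ for some $u\in{\mathcal U}_\alpha$, which is then
unique, put $\rho_\alpha(\gamma)=\gamma-u$. Otherwise put
$\rho_\alpha(\gamma)=\gamma$. Note that $\rho_\alpha$ is a translation on each coset
of $B^{-j_\alpha}K$.

\emph{iv. Proof of a.} Let $t_0,t_1,\ldots$ be an infinite branch of $T$. By
\eqref{eq:block}, almost every $\gamma\in C_i$ has a least $r$ such that
$B^{j_\alpha}\gamma\in\Lambda_\alpha$ for all $\alpha=(i,t_n)$ with $n\ge r$. Let
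$E_{i,r}$ be the set of these $\gamma$. Choose pairwise disjoint infinite sets
$M_r\subseteq\{r,r+1,\ldots\}$, and assign to $E_{i,r}$ the set
$\{j_{(i,t_n)}:n\in M_r\}$.

Let $\alpha=(i,t_n)$ with $n\in M_r$, and let $\gamma,\gamma'\in E_{i,r}$. By
\eqref{eq:rem}, $\eta(B^{j_\alpha}\gamma)\in Z_\alpha$, and
$\eta(B^{j_\alpha}\gamma)=\eta(B^{j_\alpha}\gamma')$ if and only if
$\rho_\alpha(\gamma)=\rho_\alpha(\gamma')$. In that case $\gamma-\gamma'\in Y$, and
$\rho_\beta(\gamma)=\rho_\beta(\gamma')$ for all $\beta\succeq\alpha$, since the later
digits of $z_i+u+v$ are determined by $v$. So Proposition~\ref{prop:nested} applies.

\emph{v. A consequence of} (G). Suppose that $k\neq k'$, that $\gamma\neq\gamma'$,
and that both $\gamma\sim_k\gamma'$ and $\gamma\sim_{k'}\gamma'$. We show that there
are active nodes $\alpha,\beta$ of the same type such that
\begin{equation}\label{eq:pair}
\begin{gathered}
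\gamma,\gamma'\in B^k\Lambda_\alpha\cap B^{k'}\Lambda_\beta,\qquad
k+j_\alpha=k'+j_\beta=:m,\\
\rho_\delta(B^{-m}\gamma)=\rho_\delta(B^{-m}\gamma')\quad\text{whenever }
\alpha\wedge\beta\preceq\delta\preceq\alpha .
\end{gathered}
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ be the images under $\theta$ of
$B^{-k}\gamma$, $B^{-k}\gamma'$, $B^{-k'}\gamma$, $B^{-k'}\gamma'$. Then
$\sigma_1-\sigma_2=B^{-k}(\gamma-\gamma')$ and
$\sigma_3-\sigma_4=B^{-k'}(\gamma-\gamma')$. Applying (G) with $d=k'-k$ gives the
first line of \eqref{eq:pair}. Let $i$ be the common type, and let
$u,u'\in{\mathcal U}_\delta$ be the sums of the digits of $\sigma_1$ and $\sigma_2$
at the nodes $\preceq\delta$. The remaining digits and the tags agree, so
$B^{-m}(\gamma-\gamma')=u-u'$. The remaining digits also lie in $L^-_{j_\delta}$, as
do $K_\alpha$ and $B^{-j_\alpha}K$. Since $B^{-k}\gamma\in\sigma_1+K$, it follows from
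\eqref{eq:rem} that $B^{-m}\gamma\in z_i+u+L^-_{j_\delta}$. In the same way
$B^{-m}\gamma'\in z_i+u'+L^-_{j_\delta}$. This gives the second line.

\emph{vi. Splitting the projections.} Suppose that $\Psi$ is a set of wavelet
generators for $\calD_T$. From now on, ``node'' means an active node or one
additional root $*$. This root has no children, $j_*=0$, and $\Lambda_*$ is the
complement of the union of the active blocks. The sets $\Lambda_\alpha$ now partition
$\Gh$. By \eqref{eq:pair} and Lemma~\ref{lem:decouple},
$P_{k'}\one_{B^k\Lambda_\alpha}P_k=0$ for all $k'\neq k$. So $P_k$ commutes with
$\one_{B^k\Lambda_\alpha}$, and the operators
\[
P_{m,\alpha}=P_{m-j_\alpha}\one_{B^{m-j_\alpha}\Lambda_\alpha},\qquad m\in\Z,
\]
are mutually orthogonal projections with sum $I$. Put
$Q_{m,\alpha}=\sum_{\beta\succeq\alpha}P_{m,\beta}$.

Let $f$ be a bounded real Borel function. If $\alpha$ has a parent $\delta$, assume
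also that $f$ is a function of $\rho_\delta\circ B^{-m}$. We claim that
$Q_{m,\alpha}$ commutes with $f$. It suffices to show that
$P_{m,\beta}fP_{m',\beta'}=0$ when $\beta\succeq\alpha$ and either $m'\neq m$ or
$\beta'\not\succeq\alpha$. This product is $P_khP_{k'}$, where
\[
k=m-j_\beta,\qquad k'=m'-j_{\beta'},\qquad
h=f\,\one_{B^k\Lambda_\beta\cap B^{k'}\Lambda_{\beta'}} .
\]
If $k=k'$, then $\beta\neq\beta'$ and $h=0$. Let $k\neq k'$. Consider distinct points
$\gamma,\gamma'$ related by both $\sim_k$ and $\sim_{k'}$, at least one of which lies
in $B^k\Lambda_\beta\cap B^{k'}\Lambda_{\beta'}$. By \eqref{eq:pair}, both lie there,
$m=m'$, and $\beta,\beta'$ have the same type. Then $\beta'\not\succeq\alpha$. So
$\alpha$ is not a root, and its parent satisfies
$\beta\wedge\beta'\preceq\delta\preceq\beta$. The second line of \eqref{eq:pair} gives
$h(\gamma)=h(\gamma')$. Lemma~\ref{lem:decouple} now proves the claim.

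\emph{vii. Proof of b.} Let $T$ be well-founded, and let $\Psi$ be as in part vi. We
prove that $\Psi$ satisfies Calder\'on's formula. As $\calD_T\notin{\mathfrak S}$,
this contradicts Theorem~\ref{thm:sets}.

Let $K^{(r)}=\bigcap_{|k|\le r}B^kK$. Call a projection $Q$ \emph{$r$-local} if
$\langle Q\one_E,\one_{E'}\rangle=0$ whenever $E$ and $E'$ are disjoint subsets of
one coset of $K^{(r)}$. Fix a set $O$ of finite measure. If $Q$ is $r$-local, then
\[
t(Q)=\sum_{c\in\Gh/K^{(r')}}\langle Q\one_{O\cap c},\one_{O\cap c}\rangle
\]
has the same value for all $r'\ge r$. Clearly $t$ is countably additive on
orthogonal families of projections that are $r$-local \emph{for a common $r$}.

By \eqref{eq:diag}, $P_k$ is $|k|$-local, with
$t(P_k)=\int_O\Phi(B^{-k}\gamma)\,d\gamma$, and $P_{m,\delta}$ is
$|m-j_\delta|$-local. If $\alpha$ is a root, then $Q_{m,\alpha}$ is $0$-local by part
vi. If $\alpha$ has parent $\delta$, then $Q_{m,\alpha}$ is $|m-j_\delta|$-local.
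Indeed, $\rho_\delta\circ B^{-m}$ is injective on each coset of $B^{m-j_\delta}K$. So
for disjoint subsets $E,E'$ of such a coset, some function $f$ as in part vi is $1$
on $E$ and $0$ on $E'$, and
$\langle Q_{m,\alpha}\one_E,\one_{E'}\rangle
=\langle Q_{m,\alpha}\one_E,f\one_{E'}\rangle=0$.
Consequently, for every node $\delta$,
\[
t(Q_{m,\delta})=t(P_{m,\delta})+\sum_{\alpha\text{ a child of }\delta}t(Q_{m,\alpha}).
\]
Because $T$ is well-founded, induction on the rank of $\delta$ gives
$t(Q_{m,\delta})=\sum_{\beta\succeq\delta}t(P_{m,\beta})$. Sum this over $m$ and over
the roots $\delta$, and then use $P_k=\sum_\beta P_{k+j_\beta,\beta}$, whose terms are
all $|k|$-local. We obtain
\[
\nu(O)=t(I)=\sum_{m,\beta}t(P_{m,\beta})=\sum_kt(P_k)
=\int_O\sum_k\Phi(B^{-k}\gamma)\,d\gamma .
\]
Since $O$ is arbitrary, Calder\'on's formula holds.
\end{proof}

\subsection{The classification}

Let ${\mathfrak W}_N$ be the set of $\calD$ that admit a set of $N$ wavelet
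generators, and let ${\mathfrak W}=\bigcup_N{\mathfrak W}_N$. By
Theorem~\ref{thm:sets}, ${\mathfrak S}\subseteq{\mathfrak W}_N$ for every $N$.

\begin{theorem}\label{thm:main}
Let $G$ be a LCAG with compact open subgroup $H$ and $\sigma$-compact dual, and let
$A\in\Aut G$. Exactly one of the following cases occurs.
\begin{enumerate}
\item $AH'=H'$ for some compact open subgroup $H'$. Then ${\mathfrak W}=\emptyset$.
\item $H'\subsetneq AH'$ or $AH'\subsetneq H'$ for some compact open subgroup $H'$.
Then ${\mathfrak S}={\mathfrak D}$; that is, wavelet collections of $N$ sets exist for
every $\calD$ and every $N$.
\item $s(A)>1$ and $s(A^{-1})>1$. Then none of the sets ${\mathfrak W}$ and
${\mathfrak W}_N$ is Borel. Some $\calD$ lies outside ${\mathfrak W}$, and some $\calD$
lies in every ${\mathfrak W}_N$ but not in ${\mathfrak S}$. If $|A|\neq1$, then
${\mathfrak S}$ is a dense $G_\delta$ set of measure one. If $|A|=1$, then
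${\mathfrak S}=\emptyset$, and ${\mathfrak W}$ is contained in an $F_\sigma$ set of
measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $s_+=1$ if and only if $AH'\subseteq H'$ for some $H'$, and similarly for
$s_-$. Since $s_+=qs_-$, the three cases are those in which two, one, or none of
$s_\pm$ equal $1$. Case a is the last assertion of Theorem~\ref{thm:sets}. In case b
we may assume that $s_-=1<q$, and we apply Lemma~\ref{lem:obstruct}a and
Theorem~\ref{thm:sets}.

In case c, the preimage of ${\mathfrak W}$, or of any ${\mathfrak W}_N$, under the
continuous map of Theorem~\ref{thm:tree} is the set of trees with an infinite
branch. So these sets are not Borel. The same theorem supplies the two special
choices of $\calD$. The assertions about ${\mathfrak S}$ are contained in
Theorem~\ref{thm:sets} and Proposition~\ref{prop:generic}.

Finally let $q=1$. Given $d\neq0$ and cosets $c_1\neq c_2$, $c_3$, $c_4$, consider the
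set of $\calD$ whose representatives $\sigma_l\in c_l$ satisfy
$\sigma_1-\sigma_2=B^d(\sigma_3-\sigma_4)$. This set is closed, and it is null by
Lemma~\ref{lem:Y}b with $Y=K$. Let $\calD$ lie outside the union of these countably
many sets. Then no two distinct points are related by both $\sim_j$ and $\sim_k$ for
$j\neq k$. If $\Psi$ were a set of wavelet generators, Lemma~\ref{lem:decouple} would
show that $P_0$ commutes with all multiplication operators. Thus $P_0=\one_\Omega$,
where $\Omega$ is a dilation tile up to a null set, and $\Phi=\one_\Omega$ by
\eqref{eq:diag}. Calder\'on's formula would hold, contrary to
Theorem~\ref{thm:sets}.
\end{proof}

\begin{remark}
The algorithm of \cite{BB04} produces relatively compact wavelet sets, and we make
no such claim for ours. We have also not determined whether the sets
${\mathfrak W}_N$ in case c depend on $N$.
\end{remark}

\section{Examples}

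\subsection{Matrices over a local field}

Let $G={\mathbb K}^d$, where ${\mathbb K}$ is a non-archimedean local field with ring
of integers ${\mathcal O}$, and let $A\in GL(d,{\mathbb K})$. Then $s(A)=1$ if and only
if every eigenvalue $\lambda$ of $A$ satisfies $|\lambda|\le1$. Indeed, if
$AH'\subseteq H'$, then the positive powers of $A$ are bounded. Conversely, if the
characteristic polynomial has coefficients in ${\mathcal O}$, then $A$ maps
$\sum_{n=0}^{d-1}A^n{\mathcal O}^d$ into itself.

By Theorem~\ref{thm:main}, wavelet bases exist for some $\calD$ exactly when some
eigenvalue has $|\lambda|\neq1$. They exist for every $\calD$ exactly when, in
addition, either all eigenvalues have $|\lambda|\ge1$ or all have $|\lambda|\le1$.

\subsection{A counting criterion}

For the usual choices of $\calD$, Theorem~\ref{thm:sets} takes the same form as the
theorem of Bownik and Speegle.

\begin{proposition}\label{prop:count}
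Let $q>1$, and suppose that $\calD+\calD-\calD$ has at most $M$ points in each coset
of $K$, for some $M<\infty$. Put $n_j=\#\bigl((\calD-\calD)\cap B^{-j}K\bigr)$. Then
$\calD\in{\mathfrak S}$ if and only if $\sum_{j\ge1}1/n_j=\infty$.
\end{proposition}

\begin{proof}
If $S$ lies in one coset of $K$, then $\eta$ is at most $n_j$-to-one on $B^{-j}S$.
Hence $q^j\nu(\eta(B^{-j}S))\ge\nu(S)/n_j$, which proves sufficiency.

For necessity, let $V=B^{-j}K$, and suppose that $\calD\cap(V+K)$ meets exactly $r$
cosets of $V$. Then $\eta(V)$ is a union of $r$ cosets of $V\cap K$. Take one element
of $\calD$ from each of those $r$ cosets of $V$, and add to it the elements of
$(\calD-\calD)\cap V$. This gives $rn_j$ distinct points of $\calD+\calD-\calD$ in
$V+K$. So $rn_j\le M[V:V\cap K]$, and $\nu(\eta(V))\le Mq^{-j}/n_j$. If
$\sum1/n_j<\infty$, it follows that $\Sigma(K)<\infty$.
\end{proof}

The hypothesis holds with $M=1$ if $\calD$ is a subgroup. It also holds, with
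$M=3^d$, for $G=\Qp^d$, $H=\Zp^d$, and Kozyrev's set
$\calD=(\Z[1/p]\cap[0,1))^d$. Here we identify $\Gh$ with $\Qp^d$, so that $K=\Zp^d$
and $B$ is the transpose of $A$.

\subsection{Kozyrev's set in $\Qp^2$}

We take $d=2$ and keep this choice of $\calD$. Thus $\calD-\calD$ consists of the
points of $\Z[1/p]^2$ in the real square $(-1,1)^2$.

\begin{example}\label{ex:plane}
Suppose that $q>1$ and that the eigenvalues of $B$ satisfy
$|\lambda_1|_p>1>|\lambda_2|_p=p^{-v}$. Then wavelet sets exist if and only if the
$\lambda_2$-eigenline of $B$ contains no nonzero vector of $\Z^2$. This is a $p$-adic
counterpart of the theorem of Ionascu and Wang \cite{IW06}.

If $z\in\Z^2$ is a nonzero vector on the eigenline, then $p^{-vj}\Z z\subseteq B^{-j}K$.
So $n_j$ grows exponentially, and Proposition~\ref{prop:count} excludes wavelet sets.

Conversely, suppose that there are no wavelet sets. Then for all large $j$ the group
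$\Gamma_j=\Z[1/p]^2\cap B^{-j}K$ contains a nonzero point $z_j\in(-1,1)^2$. This group
is a lattice in $\R^2$ of covolume $q^j$, and $p^r\Gamma_{j+1}\subseteq\Gamma_j$ for a
fixed $r$. The determinant of $z_j$ and $p^rz_{j+1}$ is a bounded integer multiple of
$q^j$, so it vanishes for large $j$. Hence, for large $j$, $z_j=r_jz$ with a fixed
primitive $z\in\Z^2$ and nonzero $r_j\in\Z[1/p]\cap(-1,1)$. Since $|r_j|_p>1$, we get
$B^jz\in K$ for all large $j$. So $z$ lies on the $\lambda_2$-eigenline.
\end{example}

\begin{example}
Let $A=\operatorname{diag}(p^{-u},p^v)$ with integers $u\ge v\ge1$. There are no
wavelet sets, by Theorem~\ref{thm:sets} if $u=v$ and by Example~\ref{ex:plane} if
$u>v$. Nevertheless there are sets of $N$ wavelet generators for every $N$, in analogy
with \cite{VV26}.

To see this, partition $\{\gamma:\gamma_2\neq0\}$ into pieces $E$ according to the
coset $\gamma+K$ and the valuation $r_E$ of $\gamma_2$. Choose infinite sets $J_E$ of
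positive integers so that the numbers $vj+r_E$, over all $E$ and all $j\in J_E$, are
nonnegative and distinct. If $\gamma\in E$ and $j\in J_E$, and if
$\gamma_1=\sum_na_np^n$ with $0\le a_n<p$, then
\[
\eta(B^j\gamma)=\Bigl(\sum_{n\ge uj}a_np^{n-uj},\ p^{vj}\gamma_2\Bigr).
\]
The right side determines $\eta(B^{j'}\gamma)$ for $j'>j$, and its second coordinate
has valuation $vj+r_E$. So Proposition~\ref{prop:nested} applies with $Y=K$.
\end{example}

\end{document}
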